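\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\newcommand{\iCH}{\overline{\operatorname{CH}}}

\begin{document}

\title[First higher Chow groups via binary quartics]
{The first higher Chow groups of $\M_{1,n}$ for $n\leq 4$ via binary quartics}
\author{Claude}
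\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Newman's theorem determining the integral
indecomposable higher Chow groups $\iCH(\M_{1,n},1)$ for $n\leq 4$, over any
field of characteristic different from $2$ and $3$. The groups are read off
from the resolution of a discriminant obtained by marking a multiple root.
The proof uses neither stable curves nor computer calculations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The integral Chow rings of moduli stacks of pointed genus $1$ curves are now
known in a substantial range: for $\M_{1,n}$ with $n\leq 10$
\cite{EG,Inc,Bis}, and for $\overline{\M}_{1,n}$ with $n\leq 6$ (see
\cite{BDL1,BDL2} and the references there). Bloch's higher Chow groups
\cite{Bl1} continue the localization sequence to the left, and the first of
them, $\CH(X,1)$, has become a tool for computing Chow rings of moduli spaces
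\cite{Lar,BS,Bis}. Discarding the classes that come from units of the ground
field leaves the indecomposable group $\iCH(X,1)$. Newman determined this group
for $X=\M_{1,n}$ with $n\leq 4$. Our aim is a short proof of his result, which
we obtain by combining Theorems~\ref{M11}, \ref{M12}, \ref{M13}
and~\ref{M14}.

\begin{thm}[{\cite[Theorem 1.1]{New}}]\label{main}
Over any field of characteristic different from $2$ and $3$, the group
$\iCH^1(\M_{1,n},1)$ vanishes for $n\leq 4$. In degrees $i\geq 2$,
\begin{align*}
\iCH^i(\M_{1,1},1)&=0,\\
\iCH^i(\M_{1,2},1)&\cong \Z/2\Z,\\
\iCH^i(\M_{1,3},1)&\cong (\Z/2\Z)^2,\\
\iCH^i(\M_{1,4},1)&\cong
\begin{cases}
\Z\oplus(\Z/2\Z)^5 & \text{if } i=2,\\
(\Z/2\Z)^2 & \text{if } i\geq 3.
\end{cases}
\end{align*}
\end{thm}

The argument also recovers the rings $\CH(\M_{1,n})$ and the structure of
$\iCH(\M_{1,n},1)$ as a module over them. We do not revisit the application to
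$\CH(\overline{\M}_{1,n})$ given in \cite{New}.

We write the whole of $\M_{1,n}$ as $[(V\setminus Z)/\Gm]$, where $V$ is an
affine space of equations $y^2=f$ and $Z$ is the discriminant. The group we
want is then the kernel of the pushforward from $Z$ to $V$ on ordinary
equivariant Chow groups. Marking a multiple root of $f$ resolves $Z$ by an
affine space or by a vector bundle on $\bP^1$. For $n=1,2,3,4$, this
resolution is one-to-one except over $0,1,3,7$ affine spaces respectively, each
of which is doubly covered by a divisor. These double covers produce the
$2$-torsion. To see that the torsion classes are independent, we restrict them
to the locus fixed by $-1\in\Gm$. The group $\iCH^2(\M_{1,4},1)$ needs one
further parity argument.

The reduction to a kernel and the use of a resolution of the discriminant come
from \cite{New}, and for $n=1$ our proof is essentially the one given there.
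For $n=3,4$, however, Newman cuts $\M_{1,n}$ into two strata and has to
reassemble them. His proof uses computer algebra, the Chow groups of the
boundary of $\overline{\M}_{1,n}$, Smith normal forms and an integral version
of Getzler's relation. None of these is needed here.

Presentations of $\M_{1,n}$ by representations with the same weights as ours
are due to Lekili and Polishchuk \cite{LP}, and were applied to Chow rings in
\cite{Inc,BDL1}. We derive ours directly, in coordinates that make the
discriminant easy to resolve. For $n=4$ this rests on using the double cover
given by $\OO(p_1+p_2+p_3-p_4)$. Describing pointed double covers by a binary
form together with square roots of some of its values, and covering the
discriminant by splitting off a square factor, are devices of Pernice and Landi
for hyperelliptic curves \cite{Per,Lan}, following \cite{Vis,EF}. Restriction
to a fixed locus is a standard equivariant technique, and the relevance of
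curves with extra automorphisms to the torsion in Theorem~\ref{main} is
remarked on in \cite[Section 8]{New}.

\subsection*{Notation}
\begin{itemize}
\item We work over a field $k$ in which $6$ is invertible. The letter $K$
denotes an arbitrary extension field of $k$. Varieties are integral.
\item Upper indices on Chow groups denote codimension.
\item For a scheme $X$ with a $\Gm$-action, $A^m(X):=\CH^m([X/\Gm])$ and
$A(X):=\bigoplus_m A^m(X)$.
\item We put $\Lambda:=\CH(B\Gm)=\Z[\lambda]$. The sign of $\lambda$ is chosen
so that a nonzero homogeneous function of weight $w$ on a variety $X$ has
divisor of class $w\lambda[X]$.
\end{itemize}

\section{Higher Chow Groups of Hypersurface Complements}

Throughout this section, $V$ is a representation of $\Gm$ whose coordinates
have positive weights, $\iota:Z\hookrightarrow V$ is a reduced invariant
hypersurface, and $\M=[(V\setminus Z)/\Gm]$. We write $\phi:=[Z]\in A^0(Z)$.

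\subsection{Indecomposable Classes}
For a quasi-projective scheme $X$ with a linearized $\Gm$-action, let
\[X_N:=\bigl(X\times(\bA^{N+1}\setminus 0)\bigr)/\Gm .\]
This is a Zariski locally trivial bundle over $\bP^N$ with fiber $X$. By
definition, $\CH^i([X/\Gm],j)=\CH^i(X_N,j)$ for $N\gg0$ \cite{EG}. In
particular, if $X$ is a representation, then $A(X)$ is the free
$\Lambda$-module on $[X]$.

From the theory of higher Chow groups we need only the following
\cite{Bl1,Bl2}: the localization sequence (which is $\Lambda$-linear), homotopy
invariance for vector bundles, the projective bundle formula, and the fact that
$\CH^i(\Spec k,1)$ is $k^\times$ for $i=1$ and is zero otherwise.

\begin{definition}
The indecomposable group $\iCH^i(\M,1)$ is the cokernel of the product map
$\CH^{i-1}(\M)\otimes k^\times\to \CH^i(\M,1)$.
\end{definition}

\begin{lemma}\label{kernel}
We have $\CH(\M)=\Lambda/\iota_*A(Z)$. For $i\geq 1$, the boundary map induces
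an isomorphism
\[\iCH^i(\M,1)\cong\ker\bigl(\iota_*:A^{i-1}(Z)\to \Z\lambda^i\bigr).\]
\end{lemma}
\begin{proof}
Since $V_N$ is a vector bundle on $\bP^N$, we have
$\CH^i(V_N,1)=\lambda^{i-1}\cdot k^\times$. The localization sequence is
therefore
\[\lambda^{i-1}\cdot k^\times\to \CH^i(\M,1)\to A^{i-1}(Z)
\xrightarrow{\iota_*}\Z\lambda^i\to \CH^i(\M)\to 0 .\]
This gives $\CH(\M)$. In particular $\lambda^{i-1}$ generates
$\CH^{i-1}(\M)$, so the image of the first arrow is exactly the subgroup that
we divide by.
\end{proof}

\subsection{Generators}
The next lemma is the usual envelope argument \cite[Lemma 18.3]{Ful}.

\begin{lemma}\label{generators}
Let $\pi:\wt Z\to Z$ be a proper equivariant morphism from a variety. Let
$E_1,\dots,E_s\subset Z$ be invariant subvarieties of codimension $1$, each
isomorphic to a representation. Suppose that, for every $K$, each $K$-point of
$Z\setminus\bigcup E_j$ has exactly one lift to $\wt Z(K)$. Then $Z$ is
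irreducible, $\pi$ is birational, and the $\Lambda$-module $A(Z)$ is generated
by $\pi_*A(\wt Z)$ and the classes $[E_j]$.
\end{lemma}
\begin{proof}
Over each point of the dense open set $Z\setminus\bigcup E_j$ there is exactly
one point of $\wt Z$, and it has the same residue field. This gives the first
two assertions. The proper map $\wt Z\sqcup\coprod E_j\to Z$ is surjective on
$K$-points for all $K$. By local triviality over $\bP^N$, this remains true
after applying $(-)_N$. Lifting generic points, we see that every subvariety of
$Z_N$ is the birational image of a subvariety of $\wt Z_N$ or of some
$(E_j)_N$.
\end{proof}

\subsection{The Fixed Locus of $-1$}
Let $W\subseteq V$ be the subspace fixed by $-1\in\Gm$. It is cut out by the
coordinates of odd weight, and every homogeneous function of odd weight
vanishes on it.

\begin{lemma}\label{fixed}
Suppose that $W$ is a plane. Let $B_1,\dots,B_r\subset Z$ be subvarieties of
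codimension $1$, with classes $\theta_j\in A^1(Z)$, such that:
\begin{enumerate}
\item the ideal of $B_j$ in $V$ is generated by a function $g_j$ of odd weight
and a function $h_j$ of even weight;
\item the schemes $L_j:=W\cap\{h_j=0\}$ are distinct, each is isomorphic to
$\bA^1$ with weight $2$, and $Z\cap W=\bigcup L_j$ as sets;
\item $2\theta_1=\dots=2\theta_r$.
\end{enumerate}
Let $m\geq1$, and suppose that the classes $\lambda^{m-1}\theta_j$ generate
$A^m(Z)$. Then the kernel of $\iota_*$ on $A^m(Z)$ is $(\Z/2\Z)^{r-1}$, with
basis $\lambda^{m-1}(\theta_j-\theta_1)$ for $2\leq j\leq r$.
\end{lemma}
\begin{proof}
The class $\iota_*\theta_j$ is nonzero by (1), and it is independent of $j$ by
(3), since $\Lambda$ is torsion free. So the kernel is generated by the classes
$\lambda^{m-1}(\theta_j-\theta_1)$, and these are killed by $2$. It remains to
show that $\sum n_j\lambda^{m-1}\theta_j=0$ forces every $n_j$ to be even.

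Intersecting successively with the coordinate hyperplanes of odd weight defines
a $\Lambda$-linear map $\sigma:A(Z)\to A(Z\cap W)$. Intersections with Cartier
divisors commute with each other and with proper pushforward
\cite[Proposition 2.3 and Corollary 2.4.2]{Ful}. Since
$[B_j]=\{g_j=0\}\cdot\{h_j=0\}\cdot[V]$, we get
\[\sigma(\theta_j)=\{g_j=0\}\cdot\{h_j=0\}\cdot[W]
=\{g_j=0\}\cdot[L_j]=w_j\lambda[L_j].\]
Here $w_j$ is the weight of $g_j$, and the last equality holds because $g_j$
vanishes on $L_j$. The curves $L_j$ are distinct orbit closures, so they meet
only at the origin, which has class $2\lambda[L_j]$ in $A(L_j)$. Hence
\[A\bigl((Z\cap W)\setminus 0\bigr)=\bigoplus_j \Lambda/(2\lambda)\cdot[L_j].\]
Our relation gives $\sum n_jw_j\lambda^m[L_j]=0$ in this group. As the $w_j$
are odd, the $n_j$ are even.
\end{proof}

\section{Equivariant Calculations for $n\leq 3$}

\subsection{Double Covers}\label{covers}
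We recall the classical description of genus $1$ curves by binary quartics. Let
$C\to S$ be a smooth proper family of genus $1$ curves, and let $L$ be a line
bundle on $C$ of degree $2$ on the fibers. By Riemann--Roch and base change,
$L$ defines a finite flat double cover $C\to P$ of a $\bP^1$-bundle over $S$.
The cover does not change if $L$ is twisted by a line bundle from $S$. Distinct
points $p,q$ of a geometric fiber have the same image in $P$ if and only if
$L\cong\OO(p+q)$ on that fiber.

Suppose that an isomorphism $P\cong\bP^1_S$ has been chosen. The trace splits
the pushforward of $\OO_C$ as the sum of $\OO$ and a line bundle of degree $-2$
on the fibers. So, Zariski locally on $S$, the cover has an equation
\[y^2=F(x_0,x_1),\]
where $F$ is a quartic form with invertible discriminant, and $y$ is unique up
to a unit on $S$. Conversely, such an equation defines a smooth family of genus
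$1$ curves, and the pullback of $\OO(1)$ gives back the cover.

We will use the following observation to lift points.

\begin{lemma}\label{root}
Let $F$ be a binary cubic or quartic over $K$ which has a multiple root and is
not a square over $\overline K$. Then $F$ has exactly one multiple root, and
this root is defined over $K$.
\end{lemma}
\begin{proof}
A nonzero form of degree at most $4$ with two multiple roots is a square. The
unique multiple root is Galois invariant, and it is separable over $K$ because
the characteristic is $0$ or larger than $4$.
\end{proof}

\subsection{$\M_{1,1}$}
Let $V_1$ be the space of cubics $x^3+ax+b$, where $a,b$ have weights $4,6$,
and let $Z_1=\{4a^3+27b^2=0\}$. The Weierstrass form gives
$\M_{1,1}\cong[(V_1\setminus Z_1)/\Gm]$ \cite[Section 5]{EG}.

\begin{thm}\label{M11}
We have $\CH(\M_{1,1})=\Lambda/(12\lambda)$ and $\iCH(\M_{1,1},1)=0$.
\end{thm}
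\begin{proof}
The finite equivariant map $\bA^1\to Z_1$ given by $t\mapsto(x-t)^2(x+2t)$ is
bijective on $K$-points by Lemma~\ref{root}. By Lemma~\ref{generators}, the
class $\phi$ generates $A(Z_1)$. Since $\iota_*\phi=12\lambda$, the map
$\iota_*$ is injective, and Lemma~\ref{kernel} applies.
\end{proof}

\subsection{$\M_{1,2}$}\label{secM12}
Given a family $(C,p_1,p_2)$ over $S$, take $L=\OO(p_1+p_2)$. Then $p_1+p_2$ is
the preimage of a section of $P$, over which the cover is \'etale. Locally on
$S$, choose an affine coordinate $x$ on $P$ with its pole along this section,
and scale $y$ so that $y/x^2$ equals $1$ at $p_1$, hence $-1$ at $p_2$. The
equation of $C$ becomes $y^2=f(x)$ with $f$ a monic quartic. The only remaining
freedom is
\begin{equation}\label{change}
(x,y)\mapsto(zx+z',\,z^2y),\qquad z\in\OO_S^\times,\quad z'\in\OO_S .
\end{equation}
We use the translation $z'$ to remove the cubic term, so that
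\[f=x^4+ax^2+bx+c .\]
The coordinates $(x,y)$ normalized in this way form a $\Gm$-torsor over $S$.
The coefficients $a,b,c$ are functions on it of weights $2,3,4$, and the
pointed curve is recovered from them. Thus
$\M_{1,2}\cong[(V_2\setminus Z_2)/\Gm]$, where $V_2$ is the space of these
quartics and $Z_2$ is the reduced locus of those with a multiple root.

Consider the curves
\[B_1=\{b=a^2-4c=0\},\qquad B_2=\{b=c=0\}\]
in $Z_2$, with classes $\theta_1,\theta_2$. Each is an affine line with
coordinate $a$. The first consists of the squares, and the second of the
quartics divisible by $x^2$.

\begin{lemma}\label{Z2}
The $\Lambda$-module $A(Z_2)$ is generated by $\phi,\theta_1,\theta_2$, and
\[2\theta_1=2\lambda\phi,\qquad \theta_2=\lambda\phi .\]
\end{lemma}
\begin{proof}
Give $t,u$ the weights $1,2$, and define
\[\pi:\bA^2\to Z_2,\qquad (t,u)\mapsto (x-t)^2\bigl((x+t)^2+u\bigr).\]
This map is finite, because $t$ is a root of the monic polynomial $f$ and
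$u=a+2t^2$. By Lemma~\ref{root}, each $K$-point outside $B_1$ has exactly one
lift, so Lemma~\ref{generators} gives the generators. The divisor $\{u=0\}$ has
class $2\lambda$ and maps onto $B_1$ with degree $2$. The divisor $\{t=0\}$ has
class $\lambda$ and maps isomorphically onto $B_2$. Pushing forward gives the
relations.
\end{proof}

\begin{thm}\label{M12}
We have $\CH(\M_{1,2})=\Lambda/(12\lambda)$ and
$\iCH(\M_{1,2},1)\cong\Lambda/(2)$, with generator in degree $2$.
\end{thm}
\begin{proof}
Each $B_j$ is cut out by equations of weights $3$ and $4$, so
$\iota_*\theta_j=12\lambda^2$. Lemma~\ref{Z2} then gives
$\iota_*\phi=12\lambda$, so $\iota_*$ is injective on $A^0(Z_2)=\Z\phi$. The
fixed plane is $W=\{b=0\}$, and $x^4+ax^2+c$ has a multiple root exactly when
$c(a^2-4c)=0$. By Lemma~\ref{Z2}, therefore, Lemma~\ref{fixed} applies with
$r=2$ for all $m\geq1$. We conclude by Lemma~\ref{kernel}.
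\end{proof}

\subsection{$\M_{1,3}$}
We keep $L=\OO(p_1+p_2)$. The third point is disjoint from $p_1+p_2$, so $x$ is
regular there. This time we use the translation in \eqref{change} to arrange
$x(p_3)=0$, and we put $d=y(p_3)$. Then
\[f=x^4+ax^3+bx^2+cx+d^2,\]
where $a,b,c,d$ have weights $1,2,3,2$. As in Section~\ref{secM12}, we obtain
$\M_{1,3}\cong[(V_3\setminus Z_3)/\Gm]$, where $V_3=\bA^4$ is the space of such
pairs $(f,d)$ and $Z_3$ is the reduced locus where $f$ has a multiple root.

Consider the surfaces
\[B_0=\{c=d=0\},\qquad B_\pm=\{c\mp ad=4b-a^2\mp 8d=0\}\]
in $Z_3$, with classes $\theta_0,\theta_\pm$. They are affine planes, with
coordinates $(a,b)$ and $(a,d)$ respectively. The surface $B_0$ is the locus
where $x^2$ divides $f$, and $B_\pm$ consists of the pairs $(G^2,\pm G(0))$
with $G$ a monic quadratic.

\begin{lemma}\label{Z3}
The $\Lambda$-module $A(Z_3)$ is generated by
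$\phi,\theta_0,\theta_+,\theta_-$, and
\[2\theta_0=2\theta_+=2\theta_-=\lambda\phi .\]
\end{lemma}
\begin{proof}
Give $t,u,v$ weight $1$, and define
\[\pi:\bA^3\to Z_3,\qquad
(t,u,v)\mapsto\bigl((x-t)^2(x^2-2ux+v^2),\,tv\bigr).\]
This map is finite: $t$ is a root of $f$, and long division expresses $u$ and
$v^2$ as polynomials in $t$ and the coefficients of $f$. At a $K$-point outside
$B_0\cup B_+\cup B_-$, the quartic $f$ has a unique multiple root $t\in K$ by
Lemma~\ref{root}, and $t\neq0$. The quotient $f/(x-t)^2$ has constant term
$(d/t)^2$, so there is exactly one lift, with $v=d/t$. Now
Lemma~\ref{generators} gives the generators.

The plane $\{t=0\}$ maps onto $B_0$ by $(a,b)=(-2u,v^2)$. The plane
$\{u=\pm v\}$ maps onto $B_\pm$ by $G=(x-t)(x\mp v)$. Each of these three
planes has class $\lambda$ and maps with degree $2$, which gives the relations.
\end{proof}

\begin{thm}\label{M13}
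We have $\CH(\M_{1,3})=\Lambda/(12\lambda,6\lambda^2)$ and
$\iCH(\M_{1,3},1)\cong(\Lambda/(2))^2$, with generators in degree $2$.
\end{thm}
\begin{proof}
Each of $B_0,B_\pm$ is cut out by equations of weights $3$ and $2$, so its
class in $V_3$ is $6\lambda^2$. Lemma~\ref{Z3} then gives
$\iota_*\phi=12\lambda$, so $\iota_*$ is injective on $A^0(Z_3)$. The fixed
plane is $W=\{a=c=0\}$. The polynomial $x^4+bx^2+d^2$ has a multiple root
exactly on the lines $d=0$ and $b=\pm2d$, which are $B_0\cap W$ and
$B_\pm\cap W$. By Lemma~\ref{Z3}, therefore, Lemma~\ref{fixed} applies with
$r=3$ for all $m\geq 1$. We conclude by Lemma~\ref{kernel}.
\end{proof}

\section{$\M_{1,4}$}

\subsection{The Presentation}
Put $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$, so that $e_1+e_2+e_3=0$. Let
$\ell_j$ be a nonzero linear form vanishing at $e_j$. For $a\in\bA^3$, let
$G_a$ be the unique binary quadratic form with $G_a(e_j)=a_j$ for $j=1,2,3$.
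Define
\[V_4:=\{(F,a): F\text{ a binary quartic form},\ a\in\bA^3,\
F(e_j)=a_j^2\text{ for all }j\},\]
where $F$ has weight $2$ and $a$ has weight $1$. The conditions on $F$ say that
\[F=G_a^2+\ell_1\ell_2\ell_3R\]
for a unique linear form $R$. So $V_4$ is a representation, with coordinates
$(a,R)$ of weights $1,1,1,2,2$. Let $Z_4$ be the reduced locus where the
discriminant of $F$ vanishes.

\begin{prop}\label{presentation}
There is an isomorphism $\M_{1,4}\cong[(V_4\setminus Z_4)/\Gm]$.
\end{prop}
\begin{proof}
Given a family $(C,p_1,\dots,p_4)$ over $S$, let $C\to P$ be the double cover
defined by
\[L=\OO(p_1+p_2+p_3-p_4).\]
On a geometric fiber, $L\cong\OO(p_1+p_2)$ is equivalent to $p_3=p_4$, and
likewise after permuting $p_1,p_2,p_3$. Hence $p_1,p_2,p_3$ have disjoint
images in $P$, and there is a unique isomorphism $P\cong\bP^1_S$ taking these
images to $[e_1],[e_2],[e_3]$. By Section~\ref{covers}, locally on $S$ the
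curve is $y^2=F$ and $p_j=(e_j,a_j)$, where $(F,a)$ is a point of
$V_4\setminus Z_4$. The choices of $y$ form a $\Gm$-torsor, on which $F$ and
$a$ have weights $2$ and $1$.

Conversely, $(F,a)$ defines the curve $y^2=F$, the sections $p_j=(e_j,a_j)$ for
$j\leq3$, and the pullback $L$ of $\OO(1)$. By Abel's theorem
\cite[Theorem 2.1.2]{KM}, the degree $1$ bundle
$\OO(p_1+p_2+p_3)\otimes L^{-1}$ is $\OO(p_4)$, up to a twist from $S$, for a
unique section $p_4$. Since $p_1,p_2,p_3$ have disjoint images in $\bP^1_S$,
the equivalence above shows that $p_4$ is disjoint from them. The two
constructions are functorial and inverse to each other.
\end{proof}

\begin{rmk}
In all four presentations, the differential $dx/y$ (with $x=x_0/x_1$ for $n=4$)
has weight $-1$. Thus $\lambda$ restricts to the usual Hodge class on
$\M_{1,n}$.
\end{rmk}

\subsection{The Discriminant}
We single out seven distinct subvarieties of codimension $1$ in $Z_4$, each
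isomorphic to a representation.
\begin{itemize}
\item For $j=1,2,3$, let $B_j=\{a_j=R(e_j)=0\}$, with class $\theta_j$. Its
points are those where $\ell_j^2$ divides $F$.
\item For each of the four sign vectors $\eps\in\{\pm1\}^3/\pm1$, let
$C_\eps=\{(G_{\eps a}^2,a):a\in\bA^3\}$, with class $\gamma_\eps$. Here
$\eps a=(\eps_1a_1,\eps_2a_2,\eps_3a_3)$. In the coordinates $(a,R)$, this is
the graph $R=R_\eps(a)$ of a homogeneous quadratic map. The union of the
$C_\eps$ is the locus where $F$ is geometrically a square.
\end{itemize}

For $b\in\bA^3$, let $Q_b$ be the binary quadratic form with $Q_b(e_j)=b_j^2$
for all $j$. Define
\[\wt Z:=\{(\ell,b):\ell\text{ a nonzero linear form},\ b\in\bA^3\}
\big/(\ell,b)\sim(z\ell,z^{-1}b).\]
This is a vector bundle of rank $3$ over the projective line of classes
$[\ell]$, and $\Gm$ acts on it by scaling $b$. Therefore $A(\wt Z)$ is the free
$\Lambda$-module on $1=[\wt Z]$ and the class $h$ of a fiber. We resolve $Z_4$
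by the equivariant map
\[\pi:\wt Z\to Z_4,\qquad
(\ell,b)\mapsto\bigl(\ell^2Q_b,\ (\ell(e_j)b_j)_j\bigr).\]
Let $\wt B_j\subset\wt Z$ be the fiber over $[\ell_j]$, and let
$\wt C_\eps\subset\wt Z$ be the subbundle $\{\sum\eps_jb_j=0\}$. The function
$\ell(e_1)\sum\eps_jb_j$ has weight $1$ and divisor $\wt B_1+\wt C_\eps$, so
\begin{equation}\label{classes}
[\wt B_j]=h,\qquad [\wt C_\eps]=\lambda-h .
\end{equation}

\begin{lemma}\label{resolution}
The map $\pi$ is proper. It maps $\wt B_j$ onto $B_j$ and $\wt C_\eps$ onto
$C_\eps$, each with degree $2$. For every $K$, it induces a bijection on
$K$-points from the complement of these seven divisors in $\wt Z$ to the
complement of their images in $Z_4$.
\end{lemma}
\begin{proof}
On either standard chart of $\bP^1$, normalize one coefficient of $\ell$ to be
$1$. Long division of $F$ by $\ell^2$ expresses $b_j^2=Q_b(e_j)$ as a
polynomial in the coefficients of $\ell$ and $F$. So $\wt Z\to\bP^1\times V_4$
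is finite, and $\pi$ is proper.

On $\wt B_j$, take $\ell=\ell_j$. Giving a point of $B_j$ amounts to giving
$b_j^2$ and the other two coordinates of $b$, so the degree is $2$. On
$\wt C_\eps$, there is a unique linear form $\mu$ with $\mu(e_j)=\eps_jb_j$ for
all $j$, because $\sum e_j=0$. Then $Q_b=\mu^2$, and $\pi(\ell,b)$ is the point
of $C_\eps$ with $G_{\eps a}=\ell\mu$. Its preimages in $\wt C_\eps$ correspond
to the linear factors of this quadratic form, so the degree is again $2$.

Suppose that a geometric point $(\ell,b)$ maps into some $B_j$ or $C_\eps$.
Then either $[\ell]=[\ell_j]$ for some $j$, or $Q_b=\mu^2$ for a linear form
$\mu$. In the second case $b_j=\pm\mu(e_j)$ for all $j$. In both cases
$(\ell,b)$ lies on one of the seven divisors.

Finally, let $(F,a)$ be a $K$-point of $Z_4$ outside all $B_j$ and $C_\eps$. By
Lemma~\ref{root}, we can write $F=\ell^2Q$ over $K$, with $\ell$ unique up to a
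scalar, and $\ell(e_j)\neq0$ for all $j$. Putting $b_j=a_j/\ell(e_j)$ gives
$Q=Q_b$, and $(\ell,b)$ is the unique lift.
\end{proof}

\begin{lemma}\label{Z4}
\mbox{}
\begin{enumerate}
\item The $\Lambda$-module $A(Z_4)$ is generated by $\phi$, the $\theta_j$ and
the $\gamma_\eps$. For all indices, we have
\[2\theta_j=2\theta_{j'},\qquad 2\gamma_\eps=2\gamma_{\eps'},\qquad
\lambda\phi=2\theta_j+2\gamma_\eps,\qquad
\lambda\gamma_\eps=2\lambda\theta_j .\]
\item The group $A^1(Z_4)$ is presented by the seven generators
$\theta_j,\gamma_\eps$ and the relations $2\theta_j=2\theta_{j'}$ and
$2\gamma_\eps=2\gamma_{\eps'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{resolution}, we may apply Lemma~\ref{generators}, and
\eqref{classes} pushes forward to
\[2\theta_j=\pi_*h,\qquad 2\gamma_\eps=\lambda\phi-\pi_*h .\]
This gives the generators and the first three relations.

For the last relation, let $Y$ be the hyperplane $a_j=0$ in $C_\eps$, so that
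$[Y]=\lambda\gamma_\eps$. On $Y$ the form $\ell_j$ divides $G_{\eps a}$, and
hence $Y\subset B_j$. For $j'\neq j$, the space $B_j$ has as coordinates
$R(e_{j'})$ and two of the $a$'s. In it, $Y$ is the graph
$R(e_{j'})=R_\eps(a)(e_{j'})$. This equation has weight $2$, so
$[Y]=2\lambda\theta_j$.

(2) By (1), the seven classes generate $A^1(Z_4)$ and satisfy the stated
relations. Suppose that $\sum n_j\theta_j+\sum n_\eps\gamma_\eps=0$. We work on
$(Z_4)_N$ and $\wt Z_N$ for $N\gg 0$, and drop the subscript $N$. There is a
rational function $g$ with
\[\sum n_jB_j+\sum n_\eps C_\eps=\divisor_{Z_4}(g)=\pi_*\divisor_{\wt Z}(g),\]
where the second equality holds because $\pi$ is proper and birational
\cite[Proposition 1.4]{Ful}. By Lemma~\ref{resolution}, $\pi_*$ sends $\wt B_j$
to $2B_j$ and $\wt C_\eps$ to $2C_\eps$. It sends the remaining prime divisors
of $\wt Z$ injectively to prime divisors other than the $B_j$ and $C_\eps$. It
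follows that all $n_j$ and $n_\eps$ are even, and that
\[\divisor_{\wt Z}(g)=\sum\frac{n_j}{2}\,\wt B_j
+\sum\frac{n_\eps}{2}\,\wt C_\eps .\]
Since $h$ and $\lambda-h$ are independent in $A^1(\wt Z)$,
equation~\eqref{classes} gives $\sum n_j=\sum n_\eps=0$. So our relation is a
combination of the stated ones.
\end{proof}

\begin{thm}\label{M14}
We have $\CH(\M_{1,4})=\Lambda/(12\lambda,2\lambda^2)$ and
\[\iCH(\M_{1,4},1)\cong
\Lambda/(\lambda)\oplus\bigl(\Lambda/(2,\lambda)\bigr)^3
\oplus\bigl(\Lambda/(2)\bigr)^2,\]
with all six generators in degree $2$.
\end{thm}
\begin{proof}
Each $B_j$ is cut out by equations of weights $1$ and $2$, so
$\iota_*\theta_j=2\lambda^2$. Lemma~\ref{Z4}(1) then gives
$\iota_*\gamma_\eps=4\lambda^2$ and $\iota_*\phi=12\lambda$. By
Lemma~\ref{kernel}, this determines $\CH(\M_{1,4})$, and it remains to find the
kernel of $\iota_*$ on each $A^m(Z_4)$. For $m=0$ the kernel is zero.

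Let $m=1$, and fix a sign vector $\eta$. By Lemma~\ref{Z4}(2),
\[A^1(Z_4)=\Z\theta_1\oplus\Z(\gamma_\eta-2\theta_1)
\oplus\bigoplus_{\eps\neq\eta}(\Z/2\Z)(\gamma_\eps-\gamma_\eta)
\oplus\bigoplus_{j=2,3}(\Z/2\Z)(\theta_j-\theta_1).\]
The map $\iota_*$ is injective on the first summand and zero on the others. So
its kernel is $\Z\oplus(\Z/2\Z)^5$.

Let $m\geq2$. By Lemma~\ref{Z4}(1), the classes $\lambda^{m-1}\theta_j$
generate $A^m(Z_4)$. On the fixed plane $W=\{a=0\}$ we have
$F=\ell_1\ell_2\ell_3R$, so $Z_4\cap W$ is the union of the three lines
$R(e_j)=0$. Thus Lemma~\ref{fixed} applies with $r=3$, and the kernel is
$(\Z/2\Z)^2$, with basis $\lambda^{m-1}(\theta_j-\theta_1)$ for $j=2,3$.

Finally, $\lambda$ annihilates $\gamma_\eta-2\theta_1$ and each
$\gamma_\eps-\gamma_\eta$ by Lemma~\ref{Z4}(1). This gives the module
structure.
\end{proof}

\end{document}
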